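\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\bs}{\boldsymbol}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\Term}{\mathit{Term}}

\title{On the Limits of Termination Analysis for Linear Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is decidable whether a simple linear loop
\[
\bs x\gets\bs u\ ;\ \textit{while } B\bs x\ge\bs c \textit{ do } \bs x\gets A\bs x+\bs a
\]
terminates on all integer inputs. We show that the set of inputs on which it terminates nevertheless has no effective description in any decidable theory. Specifically, it is undecidable whether one such loop terminates on every input on which another does. This holds over the integers, the rationals and the reals, and over the integers it holds for diagonalisable matrices. We also construct a fixed rational matrix for which termination on a \emph{single given input} is undecidable, when the update is exact and the guard is one linear inequality in the integer parts of the variables. The proofs use orbits on tori, linear forms in logarithms, and Hilbert's tenth problem.
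\end{abstract}

\section{Introduction}

A \emph{simple linear loop} is a program
\[
\mathsf{P1}:\quad \bs x\gets\bs u\ ;\ \textit{while } B\bs x\ge\bs c \textit{ do } \bs x\gets A\bs x+\bs a ,
\]
in which $A$, $B$, $\bs a$ and $\bs c$ have integer entries. It is \emph{homogeneous} if $\bs a$ and $\bs c$ vanish. For a loop $L$ in dimension $d$ and a domain $R\in\{\Z,\Q,\R\}$, write $\Term_R(L)$ for the set of inputs $\bs u\in R^d$ on which $L$ terminates.

Whether $\Term_R(L)=R^d$ is decidable. This is due to Tiwari~\cite{Tiw} over $\R$ and to Braverman~\cite{Bra} over $\Q$. Over $\Z$ it was proved by Ouaknine, Sousa Pinto and Worrell~\cite{OSW} for diagonalisable $A$, and by Hosseini, Ouaknine and Worrell~\cite{HOW} in general. These procedures study the eventual behaviour of the loop and do not compute $\Term_R(L)$. The conclusion of~\cite{OSW} raises two further matters: how to describe the set of terminating points, and how to decide termination on a given input.

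This paper proves a negative result about each. First, the inclusion $\Term_R(L')\subseteq\Term_R(L)$ is undecidable over all three domains. This is the question of whether replacing $L'$ by $L$ preserves termination. It involves no preconditions, branching, nondeterminism or nonlinear arithmetic. Over $\Z$ it is undecidable even for diagonalisable linear updates, a class in which both universal termination and termination on a given input are now known to be decidable.

Second, termination on a given input is undecidable for rational matrices if the guard reads its variables rounded down, as a fixed-point sensor would. The rounded values never affect the update, so this is a question about one orbit of one linear map. Without the rounding, termination on a given input is equivalent to the Positivity Problem for linear recurrence sequences. That problem remains open for sequences with repeated roots, and we do not settle it.

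\subsection{Related Work}

The Skolem Problem asks whether a linear recurrence sequence has a zero, and the Positivity Problem asks whether all its terms are non-negative. In December 2026 Alp\"oge and a collaborator announced that the former is decidable, and that the latter is decidable for sequences with simple roots. Proofs based on OpenAI's work on Vojta's conjecture appear in the preprints~\cite{Bac,HJ,JH}. With repeated roots, deciding Positivity at order six would already require computing Diophantine approximation constants that are out of reach~\cite{OW}. We use these results only for comparison.

Known undecidability results for loops enlarge the model in other ways. They allow polynomial guards~\cite{XZ}, piecewise linear updates~\cite{BGM}, or nondeterministic updates given by linear constraints over $\Z$~\cite{SLC}. Over $\Q$ and $\R$, universal termination in the last model is decidable~\cite{KOW,SLC}. See~\cite{BGOW} for a survey. Baier et al.~\cite{Bai} study linear systems whose \emph{state} is rounded at every step, so that the dynamics are no longer linear.

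Our reductions adapt the method of Richardson~\cite{Ric}. He turned a Diophantine equation into a real inequality by means of a polynomial that dominates its derivatives, and then searched for solutions along a curve that is dense in $\R^k$. Lemma~\ref{lem:gap} is his first device. Proposition~\ref{prop:dense} obtains the second from the powers of a rational matrix. Adamczewski and Konieczny~\cite{AK} prove undecidability results for generalised polynomials, in which integer parts may be nested and multiplied together. Our guards allow neither operation. Undecidable properties of linear recurrence sequences involving several indices or quantifiers are studied in~\cite{KKOW,KNO}.

\section{Overview of Main Results}
\label{sec:overview}

For an integer matrix $A'$ and an integer vector $\bs b$, let $L'_{\bs b}$ denote the homogeneous loop
\[
\mathsf{P2}:\quad \bs x\gets\bs u\ ;\ \textit{while } \bs b^T\bs x\ge0 \textit{ do } \bs x\gets A'\bs x .
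\]

\begin{theorem}
\label{thm:inclusion}
In each of the following cases there are a fixed loop $L$ and a fixed diagonalisable integer matrix $A'$ of the same dimension such that it is undecidable, given $\bs b$, whether $\Term_R(L'_{\bs b})\subseteq\Term_R(L)$:
\begin{itemize}
\item[(a)] $R=\Z$, and the update of $L$ is linear and diagonalisable;
\item[(b)] $R$ is any of $\Z$, $\Q$, $\R$, and $L$ is homogeneous with a unipotent matrix.
\end{itemize}
\end{theorem}

Inclusion between two definable sets is a first-order sentence. Hence:

\begin{corollary}
Let $R\in\{\Z,\Q,\R\}$, and let $\mathcal M$ be any structure on $R$ with a decidable first-order theory. No algorithm computes, from a simple linear loop $L$, a formula defining $\Term_R(L)$ in $\mathcal M$. For $R=\Z$ this holds even for diagonalisable loops.
\end{corollary}

The second theorem concerns the program
\[
\mathsf{P3}:\quad \bs x\gets\bs u\ ;\ \textit{while } \fl{x_1}+\dots+\fl{x_r}<0 \textit{ do } \bs x\gets A\bs x .
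\]

\begin{theorem}
\label{thm:halting}
For every computably enumerable $S\subseteq\N$ there are integers $r\le d$, a matrix $A\in\Q^{d\times d}$, and a computable map $e\mapsto\bs u_e\in\Z^d$ such that $\mathsf{P3}$ terminates on $\bs u_e$ if and only if $e\in S$. The non-zero eigenvalues of $A$ have modulus $1$, and its Jordan blocks have size at most $2$. The same holds with $\neq$ in place of $<$ in the guard.
\end{theorem}

One rounding instruction suffices if its results are added to an accumulator.

\begin{corollary}
\label{cor:sums}
It is undecidable, given a rational linear recurrence sequence $\langle f_i:i\in\N\rangle$, whether $\sum_{i<n}\fl{f_i}=1$ for some $n$. It is also undecidable whether $\sum_{i<n}\fl{f_i}\le0$ for all $n$.
\end{corollary}

Without the integer parts, the first question in Corollary~\ref{cor:sums} is an instance of the Skolem Problem.

Both theorems start from the same Diophantine problem. Fix a computably enumerable set $S\subseteq\N$. By the Davis--Putnam--Robinson--Matiyasevich theorem~\cite{Mat}, there is a polynomial $D\in\Z[E,Y_1,\dots,Y_k]$, with $k\ge1$, such that $e\in S$ if and only if $D_e:=D(e,\cdot)$ has a zero in $\N^k$. After replacing each unknown by a sum of four squares, we may assume that $D_e$ is even in each variable. It then has a zero in $\N^k$ if and only if it has one in $\Z^k$.

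Let $g\ge1$ bound the total degree of $D$, and let $\|D_e\|$ be the sum of the absolute values of the coefficients of $D_e$. Writing $|\cdot|$ for the Euclidean norm, put
\[
W_e(\bs y)=\bigl(2+2^gg^2\|D_e\|^2\bigr)\,(1+|\bs y|^2)^g,
\qquad G=4g+4 .
\]
Note that $W_e\ge2$ everywhere and that $G$ does not depend on $e$. The next lemma, proved in the Appendix, says that an approximate zero sufficiently close to a lattice point yields an exact zero.

\begin{lemma}
\label{lem:gap}
If $\bs y\in\R^k$ and $\bs m\in\Z^k$ satisfy $W_e(\bs y)\,|\bs y-\bs m|^2+D_e(\bs y)^2<1/4$, then $D_e(\bs m)=0$.
\end{lemma}

A reduction must therefore search a dense set of real points $\bs y$ and recognise when $\bs y$ is close to the lattice. Section~\ref{sec:dense} carries out the search with a linear orbit. In Section~\ref{sec:compare}, the lattice point comes from the input, and non-termination of the other loop guarantees that distances to it are not underestimated. In Section~\ref{sec:round}, closeness to the lattice is read directly from integer parts.

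\section{Dense Orbits}
\label{sec:dense}

Let $\mathbb T$ be the unit circle. Given $m\ge1$, choose Gaussian primes $\pi_1,\dots,\pi_m$ whose norms are distinct rational primes congruent to $1$ modulo $4$, and put
\[
\gamma_j=\pi_j/\overline{\pi_j}\in\Q(i)\cap\mathbb T .
\]
The $2m$ primes $\pi_j,\overline{\pi_j}$ are pairwise non-associate. By unique factorisation, $\bs\gamma^{\bs h}:=\prod_j\gamma_j^{h_j}$ is not a root of unity for any non-zero $\bs h\in\Z^m$. We use the following standard consequence of the theory of linear forms in logarithms~\cite{BW}.

\begin{theorem}[Baker]
\label{thm:baker}
For non-zero algebraic numbers $\gamma_1,\dots,\gamma_m$ there is a constant $C>0$ such that $|\bs\gamma^{\bs h}-1|\ge(2\|\bs h\|_\infty)^{-C}$ for all $\bs h\in\Z^m$ with $\bs\gamma^{\bs h}\ne1$.
\end{theorem}

Combined with the classical positive-kernel proof of Kronecker's theorem (as in \cite[Lemma 2.1]{HJ}), this gives a polynomial bound on waiting times.

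\begin{lemma}
\label{lem:wait}
There is $\kappa\ge1$ such that the following holds for all sufficiently small $\eta>0$. For every $\bs\zeta\in\mathbb T^m$ and every finite interval $I$ of at least $\eta^{-\kappa}$ integers, some $n\in I$ satisfies $|\gamma_j^n-\zeta_j|<\eta$ for all $j$.
\end{lemma}

\begin{proof}
Take $\kappa=3(m+C)+1$ and $H=\lceil\eta^{-3}\rceil$. On $\mathbb T^m$ consider
\[
K(\bs z)=\prod_{j=1}^m\Bigl(\frac{2+z_j+z_j^{-1}}4\Bigr)^{H}
=\prod_{j=1}^m\Bigl(1-\frac{|1-z_j|^2}4\Bigr)^{H}.
\]
This is a Laurent polynomial with exponents in $[-H,H]^m$. Its coefficients are non-negative and sum to $1$, and its constant coefficient is at least $(2H+1)^{-m}$.

Let $\mu$ be the average of $K(\gamma_1^n/\zeta_1,\dots,\gamma_m^n/\zeta_m)$ over $n\in I$. Summing a geometric series for each non-constant monomial and applying Theorem~\ref{thm:baker}, we get
\[
\mu\ge(2H+1)^{-m}-2(2H)^C\eta^{\kappa}.
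\]
The subtracted term is $O(\eta^{3m+1})$. So for small $\eta$ we have $\mu\ge c\,\eta^{3m}$, where $c>0$ is independent of $\eta$, $\bs\zeta$ and $I$. If no $n\in I$ had the required property, then $\mu\le(1-\eta^2/4)^H\le\exp(-1/(4\eta))$. For small $\eta$ these bounds are incompatible.
\end{proof}

In particular, every tail of $\langle\bs\gamma^n:n\in\N\rangle$ is dense in $\mathbb T^m$. This qualitative statement is all that Theorem~\ref{thm:inclusion} needs. For Theorem~\ref{thm:halting} we need recurrence sequences whose values are themselves dense in an unbounded region.

\begin{proposition}
\label{prop:dense}
Let $M>2\kappa$ be an even integer. Then the points
\[
\bigl(n\,(\operatorname{Im}\gamma_1^n)^M,\dots,n\,(\operatorname{Im}\gamma_m^n)^M\bigr),\qquad n\ge1,
\]
lie in $(0,\infty)^m$ and are dense in it.
\end{proposition}

\begin{proof}
The coordinates are positive because $\gamma_j^n\ne\pm1$ for $n\ge1$. Fix $\bs y\in(0,\infty)^m$. For a large integer $X$, choose $\zeta_j\in\mathbb T$ with $\operatorname{Im}\zeta_j=(y_j/X)^{1/M}$. Lemma~\ref{lem:wait}, with $\eta=X^{-1/(2\kappa)}$, gives an integer $n\in[X,X+\lceil\sqrt X\rceil]$ such that
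\[
\bigl|X^{1/M}\operatorname{Im}\gamma_j^n-y_j^{1/M}\bigr|<X^{1/M-1/(2\kappa)}\qquad(1\le j\le m).
\]
As $X\to\infty$, the right-hand side tends to $0$ and $n/X$ tends to $1$. Hence $n(\operatorname{Im}\gamma_j^n)^M\to y_j$.
\end{proof}

Repeated roots are necessary for such behaviour. By the $S$-units theorem~\cite{Eve}, a rational recurrence sequence with simple roots splits into finitely many subsequences, each of which is bounded or tends to infinity in absolute value.

\section{Comparing Two Loops}
\label{sec:compare}

In this section we prove Theorem~\ref{thm:inclusion}. Take $S$ to be undecidable.

\subsection{A Loop that Searches $\R^k$}

Apply Section~\ref{sec:dense} with $m=k$, and write $\pi_j^n=c_j(n)+is_j(n)$ with $c_j(n),s_j(n)\in\Z$. We have $c_j(n)\ne0$, since otherwise $\gamma_j^n=-1$. Put $y_j(n)=s_j(n)/c_j(n)$, so that
\[
\gamma_j^n=\frac{1+iy_j(n)}{1-iy_j(n)} .
\]
The map $y\mapsto(1+iy)/(1-iy)$ is a homeomorphism from $\R$ onto $\mathbb T\setminus\{-1\}$. Thus the points $\bs y(n)$ are dense in $\R^k$.

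Let $N=(G+1)^k$, and let $\bs v(n)\in\Z^N$ have the entries
\[
v_{\bs\alpha}(n)=\prod_{j=1}^k s_j(n)^{\alpha_j}c_j(n)^{G-\alpha_j},
\qquad\bs\alpha\in\{0,\dots,G\}^k .
\]
Then $v_{\bs\alpha}(n)=\omega(n)\,\bs y(n)^{\bs\alpha}$, where $\omega(n)=\prod_jc_j(n)^G$ is positive because $G$ is even. The vector $\bs v(0)$ is the standard basis vector indexed by $\bs\alpha=\bs0$.

Multiplication by $\pi_j$ is an integer linear substitution in $(c_j,s_j)$. These substitutions act on the polynomials that are homogeneous of degree $G$ in each pair $(c_j,s_j)$. They therefore give an integer matrix $T$ with $\bs v(n+1)=T\bs v(n)$. The products $\prod_j(c_j+is_j)^{\alpha_j}(c_j-is_j)^{G-\alpha_j}$ form an eigenbasis for this action, so $T$ is diagonalisable.

For $\ell\ge1$, let $A'=\mathit{Diag}(T,\dots,T)$ have $\ell$ blocks, and define
\[
\iota(\bs z)=(z_1\bs v(0),\dots,z_\ell\bs v(0))\in\R^{\ell N}\qquad(\bs z\in\R^\ell).
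\]
We call the $\ell$ coordinates that hold $z_1,\dots,z_\ell$ \emph{principal}, and the others \emph{auxiliary}. The image of $\iota$ consists of the vectors whose auxiliary coordinates are zero.

\begin{proposition}
\label{prop:search}
Let $\Phi(\bs y;\bs z)=\sum_{i=1}^\ell z_i\Phi_i(\bs y)$, where each $\Phi_i\in\Z[\bs y]$ has degree at most $G$. One can compute $\bs b\in\Z^{\ell N}$ such that, for all $\bs z\in\R^\ell$, the loop $L'_{\bs b}$ terminates on $\iota(\bs z)$ if and only if $\Phi(\bs y;\bs z)<0$ for some $\bs y\in\R^k$.
\end{proposition}

\begin{proof}
Let the $i$th block of $\bs b$ be the coefficient vector of $\Phi_i$. Then
\[
\bs b^T(A')^n\iota(\bs z)=\omega(n)\,\Phi(\bs y(n);\bs z).
\]
Now use the positivity of $\omega(n)$, the density of the $\bs y(n)$, and the continuity of $\Phi$.
\end{proof}

In both constructions below, the guard of $L$ requires all auxiliary coordinates to be zero, and its body leaves them unchanged. An equality in a guard stands for two inequalities. Every input on which $L$ fails to terminate therefore has the form $\iota(\bs z)$, and we need only describe $L$ on the principal coordinates.

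\subsection{Diagonalisable Loops over the Integers}

Take $\ell=3k+1$, and name the principal coordinates $t$ and $h_j,p_j,q_j$ for $1\le j\le k$. The guard of $L$ requires
\[
t=1,\qquad h_j\ge0,\qquad h_j+q_j\ge1\qquad(1\le j\le k).
\]
Its body fixes $t$ and updates each triple by
\begin{equation}
\label{eq:rotate}
(h,p,q)\gets(4h-4p+q,\ \ 2h+3p-2q,\ \ h+4p+4q).
\end{equation}
Identify $(h_j,p_j,q_j)$ with the quadratic form $Q_j(X,Z)=h_jX^2-2p_jXZ+q_jZ^2$. Then \eqref{eq:rotate} replaces $Q_j$ by $Q_j\circ\rho$, where $\rho(X,Z)=(2X-Z,X+2Z)$ is multiplication by $2+i$. The forms $X^2+Z^2$ and $(X\pm iZ)^2$ are eigenvectors, with eigenvalues $5$ and $3\pm4i$. So the matrix of $L$ is diagonalisable.

\begin{lemma}
\label{lem:psd}
The loop $L$ fails to terminate on $\iota(\bs z)$ if and only if $t=1$ and, for every $j$, the form $Q_j$ is positive semidefinite and $h_j+q_j\ge1$.
\end{lemma}

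\begin{proof}
Each iteration multiplies $h_j+q_j$ by $5$, so the inequality $h_j+q_j\ge1$ persists once it holds. After $n$ iterations, the variable $h_j$ has the value $Q_j(\rho^n(1,0))$, where $Q_j$ is the initial form. Since $(2+i)/(2-i)$ is not a root of unity, the lines spanned by the vectors $\rho^n(1,0)$ are dense among the lines through the origin. These values are thus all non-negative exactly when $Q_j$ is positive semidefinite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inclusion}(a)]
Given $e$, obtain $\bs b$ by applying Proposition~\ref{prop:search} to
\[
\Phi(\bs y;\bs z)=4\sum_{j=1}^k\bigl(W_e(\bs y)\,Q_j(y_j,1)+h_j-t\bigr)+t\,\bigl(4D_e(\bs y)^2-1\bigr).
\]
This is linear in $\bs z$ and has degree at most $2g+2$ in $\bs y$. We claim that $e\in S$ if and only if $L'_{\bs b}$ terminates on some integer input on which $L$ does not.

Suppose that $D_e(\bs m)=0$ with $\bs m\in\Z^k$. Set $t=1$ and $Q_j=(X-m_jZ)^2$. By Lemma~\ref{lem:psd}, $L$ does not terminate on this input. Since $\Phi(\bs m;\bs z)=-1$, the loop $L'_{\bs b}$ does.

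Conversely, suppose that $\bs z\in\Z^\ell$ satisfies the conditions of Lemma~\ref{lem:psd} and that $\Phi(\bs y;\bs z)<0$. Write $\sigma_j=W_e(\bs y)Q_j(y_j,1)+h_j-1$, so that
\[
\sum_j\sigma_j+D_e(\bs y)^2<1/4 .
\]
There are three cases for the non-negative integer $h_j$.
\begin{itemize}
\item If $h_j=0$, then $p_j=0$ and $q_j\ge1$. Thus $\sigma_j\ge W_e(\bs y)-1\ge1$.
\item If $h_j\ge2$, then $\sigma_j\ge1$.
\item If $h_j=1$, then $q_j\ge p_j^2$. Thus $\sigma_j\ge W_e(\bs y)(y_j-p_j)^2\ge0$.
\end{itemize}
Every $\sigma_j$ is non-negative, so only the third case can occur. Lemma~\ref{lem:gap} now gives $D_e(p_1,\dots,p_k)=0$, and hence $e\in S$.

Neither $L$ nor $A'$ depends on $e$, so the theorem follows.
\end{proof}

\subsection{Homogeneous Loops over the Rationals and Reals}

When the inputs need not be integers, we obtain integers from the iteration count of $L$ instead. Take $\ell=2k+1$, with principal coordinates $t$ and $p_j,q_j$ for $1\le j\le k$. The guard of $L$ now requires $t\ge0$ and $p_j+q_j\ge0$ for all $j$. Its body fixes $t$ and updates each pair by
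\[
(p,q)\gets(p-t,\ \ q-2p+t).
\]
This loop is homogeneous and its matrix is unipotent. After $n$ iterations the pair has the value $(p-nt,\ q-2np+n^2t)$. Hence $L$ fails to terminate on $\iota(\bs z)$ if and only if $t\ge0$ and every pair satisfies
\begin{equation}
\label{eq:chords}
q-(2n-1)p+(n^2-n)t\ge0\qquad\text{for all }n\in\N .
\end{equation}
For $t=1$, these half-planes are bounded by the chords through consecutive integer points of the parabola $q=p^2$.

\begin{lemma}
\label{lem:parabola}
Let $p,q\in\R$ satisfy \eqref{eq:chords} with $t=1$. If $w\ge0$ and $m\in\N$ is a nearest integer to $w$, then $q-2pw+w^2\ge(w-m)^2$.
\end{lemma}

\begin{proof}
The cases $n=m$ and $n=m+1$ of \eqref{eq:chords} read
\[
q-m^2\ge(2m-1)(p-m),\qquad q-m^2\ge(2m+1)(p-m).
\]
Since $2w\in[2m-1,2m+1]$, a convex combination gives $q-m^2\ge2w(p-m)$. This rearranges to the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inclusion}(b)]
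Write $\bs w=(y_1^2,\dots,y_k^2)$. Given $e$, obtain $\bs b$ by applying Proposition~\ref{prop:search} to
\[
\Phi(\bs y;\bs z)=4W_e(\bs w)\sum_{j=1}^k\bigl(q_j-2p_jw_j+t\,w_j^2\bigr)+t\,\bigl(4D_e(\bs w)^2-1\bigr),
\]
which has degree at most $4g+4=G$ in $\bs y$.

Suppose that $D_e(\bs m)=0$ with $\bs m\in\N^k$. Set $t=1$ and $(p_j,q_j)=(m_j,m_j^2)$. The left-hand side of \eqref{eq:chords} equals $(m_j-n)(m_j-n+1)\ge0$, so $L$ does not terminate on this integer input. At $y_j=\sqrt{m_j}$ we have $\Phi=-1$, so $L'_{\bs b}$ does.

Conversely, suppose that $L$ fails to terminate on a real input $\iota(\bs z)$ and that $\Phi(\bs y;\bs z)<0$. If $t=0$, then \eqref{eq:chords} gives $p_j\le0$ and $q_j\ge-p_j\ge0$. This makes $\Phi$ non-negative, a contradiction. So $t>0$, and by homogeneity we may take $t=1$. Let $m_j\in\N$ be a nearest integer to $w_j$. By Lemma~\ref{lem:parabola},
\[
W_e(\bs w)\,|\bs w-\bs m|^2+D_e(\bs w)^2<1/4 ,
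\]
and Lemma~\ref{lem:gap} shows that $e\in S$.

Thus, over each of $\Z$, $\Q$ and $\R$, the inclusion holds exactly when $e\notin S$.
\end{proof}

\section{Termination with a Rounded Guard}
\label{sec:round}

We now prove Theorem~\ref{thm:halting} and Corollary~\ref{cor:sums}.

\subsection{Definition of the Guard}

Apply Proposition~\ref{prop:dense} with $m=k+2$, indexing the $\gamma_j$ by $0\le j\le k+1$. For $n\ge1$ put
\[
F_j=(\operatorname{Im}\gamma_j^n)^M\in(0,1],\qquad y_j=nF_j\quad(0\le j\le k),\qquad\delta=nF_{k+1}.
\]
As $n$ varies, the points $(y_0,\dots,y_k,\delta)$ are dense in $(0,\infty)^{k+2}$. We treat $y_1,\dots,y_k$ as a candidate solution and $\delta$ as a tolerance. The coordinate $y_0$ will be forced close to $1$. This lets us evaluate polynomials at the ratios
\[
z_j=y_j/y_0=F_j/F_0\quad(1\le j\le k),\qquad\varepsilon=\delta/y_0=F_{k+1}/F_0 ,
\]
and so avoid higher powers of $n$. Define
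\[
P_e(\bs z,\varepsilon)=\tfrac15-D_e(\bs z)^2-3\varepsilon^2(k+|\bs z|^2)\,W_e(\bs z),
\qquad\Psi_e=F_0^G\,P_e(\bs z,\varepsilon).
\]
Since $P_e$ has degree at most $G$, the quantity $\Psi_e$ is a polynomial of degree at most $G$ in $F_0,\dots,F_{k+1}$, with coefficients in $\frac15\Z$. It has the same sign as $P_e(\bs z,\varepsilon)$, and $\Psi_e\le1/5$.

Let $o_1(n),\dots,o_r(n)$, where $r=2k+4$, be the arguments of the integer parts in
\begin{equation}
\label{eq:sigma}
\sigma(n)=\sum_{j=0}^k\bigl(\fl{y_j}+\fl{\delta-y_j}\bigr)
+\Bigl\lfloor\frac34-\frac{y_0}2-(k+2)\delta\Bigr\rfloor+\fl{\Psi_e}.
\end{equation}

\begin{proposition}
\label{prop:sigma}
We have $\sigma(n)\le0$ for all $n\ge1$. Equality holds for some $n\ge1$ if and only if $e\in S$.
\end{proposition}

\begin{proof}
If $\delta\ge1$, then $\sigma(n)\le(k+1)\delta+\frac34-(k+2)\delta<0$. Suppose instead that $\delta<1$. Writing $\{y\}=y-\fl y$, we have $\fl{y_j}+\fl{\delta-y_j}=\fl{\delta-\{y_j\}}\le0$. The last two terms of \eqref{eq:sigma} are also at most $0$. Hence $\sigma(n)\le0$ always, and equality holds exactly when
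\begin{equation}
\label{eq:tests}
\{y_j\}\le\delta\quad(0\le j\le k),\qquad
\frac{y_0}2+(k+2)\delta\le\frac34,\qquad
P_e(\bs z,\varepsilon)\ge0 .
\end{equation}
Note that the second condition itself implies $\delta<1$.

Assume \eqref{eq:tests}. The third condition gives $\varepsilon<1$, so $\{y_0\}\le\delta<y_0$, and thus $y_0\ge1$. The second gives $y_0\le3/2$. Therefore
\[
0\le y_0-1\le\delta\le3\varepsilon/2 .
\]
For $1\le j\le k$ put $m_j=\fl{y_j}$. Then $z_j-m_j=\{y_j\}-z_j(y_0-1)$ is a difference of two non-negative numbers, so $|z_j-m_j|\le\delta\max(1,z_j)$. It follows that $|\bs z-\bs m|^2\le3\varepsilon^2(k+|\bs z|^2)$. The third condition now yields
\[
W_e(\bs z)\,|\bs z-\bs m|^2+D_e(\bs z)^2\le1/5 ,
\]
and Lemma~\ref{lem:gap} shows that $e\in S$.

Conversely, let $D_e(\bs m)=0$ with $\bs m\in\N^k$. For small $\tau>0$ consider the point
\[
y_0=1+\tau,\qquad y_j=m_j+\tau\quad(1\le j\le k),\qquad\delta=2\tau .
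\]
As $\tau\to0$ we have $P_e(\bs z,\varepsilon)\to1/5$. So for small $\tau$ all inequalities in \eqref{eq:tests} are strict, and no $y_j$ is an integer. Hence \eqref{eq:tests} holds on a non-empty open subset of $(0,\infty)^{k+2}$. By Proposition~\ref{prop:dense}, it holds for some $n\ge1$.
\end{proof}

\subsection{Definition of the Matrix}

\begin{proof}[Proof of Theorem~\ref{thm:halting}]
Let $\bs w(n)$ be the vector of all monomials of total degree at most $MG$ in the real and imaginary parts of $\gamma_0^n,\dots,\gamma_{k+1}^n$. As in Section~\ref{sec:compare}, we have $\bs w(n+1)=V\bs w(n)$ for a diagonalisable rational matrix $V$. Its eigenvalues are products of the $\gamma_j^{\pm1}$, so they have modulus $1$.

We can compute a vector $\bs p_e$ with entries in $\frac15\Z$ such that
\[
\Psi_e=\bs p_e^T\bs w(n)=\bs w(0)^T(V^T)^n\bs p_e .
\]
Put
\[
\bs\xi(n)=\begin{pmatrix}\bs w(n)\\ n\,\bs w(n)\\ (V^T)^n\bs p_e\end{pmatrix},
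\qquad
U=\begin{pmatrix}V&0&0\\ V&V&0\\ 0&0&V^T\end{pmatrix}.
\]
Then $\bs\xi(n+1)=U\bs\xi(n)$. Moreover, $(o_1(n),\dots,o_r(n))^T=O\bs\xi(n)$ for a rational matrix $O$ that does not depend on $e$. Let $\Delta$ be a positive common denominator of the entries of $V$. Since $\bs w(0)$ is integral, so is $5\Delta\,\bs\xi(1)$. Define
\[
A=\begin{pmatrix}0&(5\Delta)^{-1}O\\ 0&U\end{pmatrix},
\qquad
\bs u_e=\begin{pmatrix}-\bs 1\\ 5\Delta\,\bs\xi(1)\end{pmatrix},
\]
where $\bs1\in\Z^r$ is the all-ones vector.

The guard of $\mathsf{P3}$ holds at $\bs u_e$. For $n\ge1$, the first $r$ coordinates of $A^n\bs u_e$ are $o_1(n),\dots,o_r(n)$, so the sum in the guard equals $\sigma(n)$. By Proposition~\ref{prop:sigma}, the loop terminates if and only if $e\in S$, with either form of the guard.

Finally, $U$ is invertible, so $A$ is similar to $\mathit{Diag}(0,U)$. Diagonalising $V$ shows that the Jordan blocks of $U$ have size at most $2$ and that its eigenvalues have modulus $1$.
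\end{proof}

\subsection{A Single Rounding Instruction}

\begin{proof}[Proof of Corollary~\ref{cor:sums}]
Take $S$ undecidable. Each $o_i(n)$ is an integer multiple of $\tau_n=1/(20\Delta^n)$, and therefore
\[
\fl{1-o_i(n)-\tau_n}=-\fl{o_i(n)} .
\]
The $F_j$ are bounded by $1$. So from $e$ we can compute an integer $J$ with $Jn\ge\sum_i(|o_i(n)|+1)$ for all $n\ge1$. Let $\langle f_i\rangle$ be the concatenation, for $n=1,2,\dots$, of the blocks
\[
-Jn,\ \ o_1(n),\dots,o_r(n),\ \ Jn+1,\ \ -Jn-1,\ \
1-o_1(n)-\tau_n,\dots,1-o_r(n)-\tau_n,\ \ Jn .
\]
This interleaves $2r+4$ rational linear recurrence sequences. If the polynomial $\chi(X)$ annihilates all of them, then $\chi(X^{2r+4})$ annihilates $\langle f_i\rangle$. So $\langle f_i\rangle$ is a linear recurrence sequence that can be computed from $e$.

The integer parts in each block sum to $0$. Within block $n$, the partial sum just after the term $Jn+1$ equals $\sigma(n)+1\le1$. All other partial sums are at most $0$, by the choice of $J$. By Proposition~\ref{prop:sigma}, some partial sum equals $1$ if $e\in S$, and all are at most $0$ otherwise.
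\end{proof}

\section{Conclusion}

Universal termination of simple linear loops is decidable, but their sets of terminating inputs cannot be compared, and so cannot be effectively defined in any decidable theory. This answers negatively the question of an effective semi-algebraic description raised in~\cite{OSW}, and rules out every decidable substitute. Termination on one input is likewise undecidable once the guard can read integer parts.

Several questions remain. Theorem~\ref{thm:inclusion} concerns inclusion, and we do not know whether \emph{equality} of terminating sets is decidable. Over $\R$ our proof uses a unipotent matrix, which leaves open the case of two diagonalisable loops. Above all, the Positivity Problem with repeated roots is still open. Proposition~\ref{prop:dense} shows that double roots on the unit circle let one orbit search an unbounded region of any dimension. We have not found a way for an unrounded linear guard to recognise the lattice points in that region.

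\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
Since $W_e\ge2$, the hypothesis gives $|\bs y-\bs m|<1$. On the segment from $\bs y$ to $\bs m$, every coordinate therefore has absolute value at most $\beta=1+|\bs y|$. There the gradient of a monomial of degree at most $g$ has norm at most $g\beta^g$. By the mean value theorem and the inequality $\beta^2\le2(1+|\bs y|^2)$,
\[
|D_e(\bs m)-D_e(\bs y)|\le g\,\|D_e\|\,\beta^g\,|\bs y-\bs m|
\le W_e(\bs y)^{1/2}\,|\bs y-\bs m|<1/2 .
\]
The hypothesis also gives $|D_e(\bs y)|<1/2$. Thus the integer $D_e(\bs m)$ has absolute value less than $1$, and so is zero.
\end{proof}

\end{document}
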